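# Filling-factor oscillations in the FIR absorption of large quantum dots and wires as a sum over incompressible stripes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the filling-factor oscillations in the far-infrared absorption of a quantum dot with parabolic plus quartic confinement from the many-electron Hamiltonian. No Hartree or random phase approximation is made, and the quartic term need not be small. For large, dense dots the mean frequencies of both absorption bands are obtained in closed form, with one term for each incompressible stripe. Integer filling gives minima for weak anharmonicity and can give maxima for strong anharmonicity. A corresponding formula for wires is obtained in the Thomas-Fermi approximation.

## I. Introduction

In a parabolic quantum dot or wire, far-infrared (FIR) radiation couples only to the center of mass, and the absorption is independent of the internal state of the electrons [1]. A non-parabolic confinement lifts this restriction. The lower magnetoplasmon branch of a dot is then observed to oscillate with the filling factor [2], an effect linked to compressible and incompressible stripes [3].

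Gudmundsson *et al.* [4] reproduced the effect numerically for 60 electrons, using the Hartree and random phase approximations. They found maxima at integer filling, and much weaker oscillations in the main upper branch and in wires. Darnhofer *et al.* [5] attributed the effect to an oscillating radius. Reference [4] suggested that the two explanations are probably equivalent.

Lipparini *et al.* [6] later obtained a variational formula for the two dipole frequencies, Eq. (9) below. Pi *et al.* [7] evaluated it with density functional theory for 210 electrons and also found maxima at filled Landau levels. Tokatly and Pankratov [8] showed that it is exact to first order in the anharmonicity. For the ground state, Lieb, Solovej and Yngvason [9] proved that a magnetic Thomas-Fermi theory is exact for many electrons. Fogler *et al.* [10] treated Landau quantization as a correction to electrostatics to calculate the chemical potential and magnetization. We use both of these last two ideas.

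To our knowledge, no error bound for the frequency formula is known at finite anharmonicity, and the FIR oscillations have been calculated only numerically. Here we prove such a bound, valid for any electron number and temperature. We then derive the amplitude, shape and phase of the oscillations of a large dot, and show that the maxima at integer filling are not universal. The results concern the mean frequency of each absorption band, rather than the individual lines within it.

## II. Model

We consider $N$ spinless electrons in a plane, in a perpendicular field with cyclotron frequency $\omega_c>0$ and magnetic length $l_c$. The confinement is that of Ref. [4]:

$$
H=\sum_i\Big[\frac{(\mathbf p_i+e\mathbf A_i/c)^2}{2m}+V(r_i)\Big]+\sum_{i<j}\frac{e^2}{\kappa|\mathbf r_i-\mathbf r_j|},\qquad
V=\frac{m\omega_0^2}{2}\Big(r^2+\frac{a r^4}{l_0^2}\Big). \tag{1}
$$

Here $l_0^2=\hbar/m\omega_0$ and $a>0$. The exact eigenstates $|\alpha\rangle$ have Gibbs weights $w_\alpha$, with equal weights for all ground states at $T=0$. Brackets around a function of position denote its average per electron.

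With $Z=\sum_i(x_i+iy_i)$ and $\hbar\omega_{\beta\alpha}=E_\beta-E_\alpha$, the dipole spectral function is

$$
A(\omega)=\frac{m}{2N\hbar}\sum_{\alpha\beta}(w_\alpha-w_\beta)\,|Z_{\beta\alpha}|^2\,\delta(\omega-\omega_{\beta\alpha}). \tag{2}
$$

The absorbed power is proportional to $\omega A(\omega)\ge0$. Positive $\omega$ describes the circular polarization of the cyclotron resonance, and negative $\omega$ the opposite one. We call $\omega\ge\omega_c/2$ the upper band ($+$) and $\omega<\omega_c/2$ the lower band ($-$). Their mean frequencies are

$$
\bar\omega_\pm=\pm\int_\pm\omega A\,d\omega\Big/\int_\pm A\,d\omega . \tag{3}
$$

For a band consisting of one line, this is the frequency of that line.

We parametrize the dot by its electrostatic density profile, which is verified in Sec. III (see also Ref. [11]):

$$
n_0=n_c(1+bu)\sqrt{1-u},\qquad u=\frac{r^2}{R^2},\qquad b=\frac{16s}{9+8s},\qquad s=\frac{aR^2}{l_0^2}. \tag{4}
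$$

The radius $R$ and central density $n_c$ are fixed by

$$
N=\frac{4\kappa m\omega_0^2R^3}{3\pi e^2}\Big(1+\frac{8s}5\Big)=\frac{2\pi}{3}n_cR^2\Big(1+\frac{2b}5\Big). \tag{5}
$$

Thus $s$ is the ratio of the quartic to the parabolic term at the edge. The field is measured by the central filling factor of this profile, $\nu_0=2\pi l_c^2n_c$.

The limit $N\to\infty$ is taken at $T=0$ with $R$, $s$ and $\nu_0$ fixed. Then $V$, $n_c$ and $\omega_c$ are proportional to $N$, while $a\omega_0$ and $\omega_0^2/\omega_c$ are constant. In reduced units, $R$ for length, $n_c$ for density and $e^2n_cR/\kappa$ for energy, the magnetic Thomas-Fermi functional is

$$
\mathcal E[n]=\int\Big[vn+\tfrac12\,n\,Un+\epsilon J(n)\Big]d^2r,\qquad \epsilon=\frac{\kappa\hbar\omega_c}{e^2n_cR}=\frac{2\pi a_B}{\nu_0R}. \tag{6}
$$

Here $U$ is convolution with $1/r$, and $a_B=\kappa\hbar^2/me^2$. The confinement is $v=\gamma(r^2+sr^4)$ with $\gamma=\pi^2(1-b/2)/4$. The convex function $J$ has $J(0)=0$ and slope $\lfloor\nu_0n\rfloor$, the integer part of the local filling factor.

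We use the following results of Ref. [9]. At fixed $\int n=\int n_0$, the functional has a unique minimizer $n_\epsilon\ge0$, of compact support. With $\Phi_\epsilon=v+Un_\epsilon$, it satisfies almost everywhere

$$
\mu_\epsilon-\Phi_\epsilon\in\epsilon\,\partial J(n_\epsilon)\ \text{ where } n_\epsilon>0,\qquad \mu_\epsilon-\Phi_\epsilon\le0\ \text{ where } n_\epsilon=0, \tag{7}
$$

where $\partial J$ is the interval between the left and right slopes. As $N\to\infty$, the ground state energy of (1) is $O(N^2)$, and the exact reduced density converges weakly in $L^1$ to $n_\epsilon$.

## III. Results of the calculation

We begin with a bound valid for every $N$ and $T$. Define the mean curvature of the confinement and its variance,

$$
K=\frac{\langle\nabla^2V\rangle}{2m}=\omega_0^2\Big(1+\frac{4a\langle r^2\rangle}{l_0^2}\Big),\qquad
\Gamma=\frac12\sum_{\mu\nu}\Big\langle\Big(\frac{\partial_\mu\partial_\nu V}{m}-K\delta_{\mu\nu}\Big)^2\Big\rangle=\frac{a^2\omega_0^4}{l_0^4}\big(20\langle r^4\rangle-16\langle r^2\rangle^2\big). \tag{8}
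$$

The frequencies of Refs. [6–8] are

$$
\omega_\pm=\tfrac12(\tilde\omega\pm\omega_c),\qquad \tilde\omega=\sqrt{\omega_c^2+4K}. \tag{9}
$$

*Whenever $\eta=32\Gamma/(\omega_c\tilde\omega^3)$ is less than one, the exact mean frequencies obey*

$$
|\bar\omega_\pm-\omega_\pm|\le\frac{\eta}{1-\eta}\Big(\omega_\pm+\frac{\omega_c}{4}\Big). \tag{10}
$$

The bound is therefore useful at high fields even when the anharmonicity is large.

To prove it, note that the interaction cancels from the equation of motion of the center of mass, $\ddot Z=i\omega_c\dot Z-\sum_i(\partial_x+i\partial_y)V(r_i)/m$. Its matrix elements give

$$
D(\omega_{\beta\alpha})Z_{\beta\alpha}=G_{\beta\alpha},\qquad D(\omega)=\omega^2-\omega_c\omega-K=(\omega-\omega_+)(\omega+\omega_-), \tag{11}
$$

where $G=\sum_i g(\mathbf r_i)$ and $g=(\partial_x+i\partial_y)V/m-K(x+iy)$. For any two operators $O=\sum_i o(\mathbf r_i)$ and $O'=\sum_i o'(\mathbf r_i)$ we have

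$$
[O^\dagger,O']=0,\qquad [O^\dagger,[H,O']]=\frac{\hbar^2}{m}\sum_i\nabla o^*(\mathbf r_i)\cdot\nabla o'(\mathbf r_i).
$$

Averaging these identities for the pairs $(Z,Z)$, $(Z,G)$ and $(G,G)$ gives six sum rules:

$$
\int A=\int DA=\int D^2A=0,\qquad \int\omega A=1,\qquad \int\omega DA=0,\qquad \int\omega D^2A=\Gamma. \tag{12}
$$

By the first five, $A$ integrates every polynomial of degree at most four exactly as the two-line spectrum $[\delta(\omega-\omega_+)-\delta(\omega+\omega_-)]/\tilde\omega$ does.

We separate the bands by polynomial interpolation, as in the classical moment problem [12]. Let $\zeta=(2\omega-\omega_c)/\tilde\omega$, so that $D=\tilde\omega^2(\zeta^2-1)/4$. The indicator function of the lower band can be written

$$
\theta=\frac{2-3\zeta+\zeta^3}{4}+(\zeta^2-1)^2h(\zeta),\qquad h=\pm\frac{|\zeta|+2}{4(|\zeta|+1)^2}, \tag{13}
$$

with the upper sign for $\zeta<0$ and the lower sign for $\zeta\ge0$. Put $I_1=\int\theta\,\omega A$ and $I_0=-\int\theta A$. The cubic part contributes $\omega_-/\tilde\omega$ to $I_1$ and $1/\tilde\omega$ to $I_0$. Since $|h|\le1/2$ and $\omega A\ge0$, the remainder in $I_1$ is at most $8\Gamma/\tilde\omega^4$ in magnitude.

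In the remainder of $I_0$ we may replace $h(\zeta)$ by $h(\zeta)-h(\zeta_0)$, because $\int D^2A=0$. We choose $\zeta_0=-\omega_c/\tilde\omega$, the point $\omega=0$. Then

$$
|h(\zeta)-h(\zeta_0)|\le|\zeta-\zeta_0|/|\zeta_0|=2|\omega|/\omega_c .
$$

For $\zeta<0$ this follows from $|h'|\le3/4$. For $\zeta\ge0$ the left side is at most one and the right side at least one. The last sum rule now gives

$$
|\tilde\omega I_0-1|\le\eta,\qquad|\tilde\omega I_1-\omega_-|\le\eta\omega_c/4 . \tag{14}
$$

Since $\bar\omega_-=I_1/I_0$ and $\bar\omega_+=(1-I_1)/I_0$, Eq. (10) follows.

We now come to the main result. *For every $s>0$, the exact mean frequencies satisfy*

$$
\lim_{N\to\infty}\bar\omega_-=\lim_{N\to\infty}(\bar\omega_+-\omega_c)=\omega_{\rm cl}+\frac{8a\omega_0}{1+8s/5}\,\big[S(\nu_0)+o(1)\big], \tag{15}
$$

*where*

$$
S=\sum_{\rm stripes}\pm\,u\sqrt{1-u},\qquad \omega_{\rm cl}=\frac{\omega_0^2}{\omega_c}\Big(1+4s\,\frac{42+80s}{105+168s}\Big). \tag{16}
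$$

*The sum runs over the points $u$ at which $\nu_0(1+bu)\sqrt{1-u}$ crosses a positive integer. The sign is plus where the density falls outwards and minus where it rises. The term $o(1)$ vanishes as $a_B/R\to0$ at fixed $s$, uniformly for $\nu_0$ in compact subsets of $(0,\infty)$.*

We first take $N\to\infty$, measuring lengths and densities in reduced units. The kinetic and Coulomb energies are positive and the total energy is $O(N^2)$, so $\langle r^4\rangle$ stays bounded. Together with the weak convergence of the density, this shows that $\langle r^2\rangle$ tends to its value $\langle r^2\rangle_\epsilon$ for $n_\epsilon$. It also gives $K=O(N)$, $\Gamma=O(N^2)$ and $\eta=O(N^{-2})$. The right side of Eq. (10) is then $O(1/N)$, and $\omega_-=K/\omega_c+O(1/N)$. For every $\epsilon$, therefore,

$$
\lim\bar\omega_-=\lim(\bar\omega_+-\omega_c)=\frac{\omega_0^2}{\omega_c}\big(1+4s\langle r^2\rangle_\epsilon\big). \tag{17}
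$$

It remains to expand $\langle r^2\rangle_\epsilon$. Ordinary perturbation theory does not apply directly, since $J$ has corners and the edge of the dot moves. We proceed in four steps.

*(i) The electrostatic profile.* The charge $(\rho^2-r^2)^{-1/2}$ on a disk of radius $\rho$ has potential $\pi^2$ on the disk and $\pi^2-2\pi\arccos(\rho/r)$ outside it [13]. With $f(\rho)=\rho(1+8s\rho^2/3)$, direct integration gives

$$
n_0=\frac{4\gamma}{\pi^2}\int_r^1\frac{f\,d\rho}{\sqrt{\rho^2-r^2}},\qquad v=\frac{8\gamma}{\pi}\int_0^r f\arccos\frac\rho r\,d\rho . \tag{18}
$$

By superposition, $\Phi_0=v+Un_0$ equals a constant $\mu_0$ for $r\le1$. For $r>1$ it exceeds $\mu_0$ by $(8\gamma/\pi)\int_1^rf\arccos(\rho/r)\,d\rho$, which is positive and increasing. Thus $n_0$ is the minimizer at $\epsilon=0$. Its second moment is $\langle r^2\rangle_0=(42+80s)/(105+168s)$, which gives $\omega_{\rm cl}$.

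*(ii) A bound on the induced potential.* Let $\delta n=n_\epsilon-n_0$, $M=\lfloor\nu_0\max n_0\rfloor$, and

$$
\varphi=\frac{\mu_\epsilon-\mu_0-U\delta n}{\epsilon}=\frac{(\mu_\epsilon-\Phi_\epsilon)+(\Phi_0-\mu_0)}{\epsilon}. \tag{19}
$$

We claim that $0\le\varphi\le M$. By Eq. (7), $\varphi\ge0$ on the set $\{n_\epsilon>0\}$, and $\varphi\le M$ on the set $\{n_0>0,\ \delta n\le0\}$. Both sets have positive area because $\delta n$ is neutral. They contain all points with $\delta n>0$ and $\delta n<0$, respectively.

Hence $\psi\,\delta n\ge0$ for both $\psi=\min(\varphi,0)$ and $\psi=\max(\varphi-M,0)$. Extend $U\delta n$ to three dimensions as a Coulomb potential. Its gradient decays at least as the inverse cube of the distance, so Poisson's equation gives

$$
\int|\nabla\psi|^2d^3r=-\frac{4\pi}{\epsilon}\int\psi\,\delta n\,d^2r\le0 .
$$

Each $\psi$ is thus constant, and the constant is zero on the corresponding set. This proves the claim.

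It follows that $\Phi_0-\mu_0\le\epsilon M$ wherever $n_\epsilon>0$. By step (i), $n_\epsilon$ is supported in a disk whose radius $\rho\ge1$ tends to one as $\epsilon\to0$.

*(iii) Convergence of the density.* Step (ii) gives $\int\delta n\,U\delta n=-\epsilon\int\varphi\,\delta n=O(\epsilon)$. In Fourier space this reads $\int|\widehat{\delta n}|^2q^{-1}d^2q=O(\epsilon)$.

Convexity gives $\mathcal E[n]-\mathcal E[n_\epsilon]\ge\frac12\int(n-n_\epsilon)U(n-n_\epsilon)$ for every admissible $n$. Take for $n$ the translates of $n_\epsilon$ by $\pm\mathbf d$ and add the two inequalities. Only the confinement energy changes under translation, so

$$
\frac1{2\pi}\int\frac{|e^{i\mathbf q\cdot\mathbf d}-1|^2}{q}|\hat n_\epsilon|^2d^2q\le\int n_\epsilon\big[v(\mathbf r+\mathbf d)+v(\mathbf r-\mathbf d)-2v(\mathbf r)\big]d^2r=O(d^2).
$$

Letting $d\to0$ along each axis, Fatou's lemma bounds $\int q|\hat n_\epsilon|^2d^2q$ uniformly for small $\epsilon\ge0$. The Schwarz inequality then gives $\int(\delta n)^2=O(\epsilon^{1/2})$.

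On the unit disk, Eq. (7) says that $\varphi=\lfloor\nu_0n_\epsilon\rfloor$ wherever $\nu_0n_\epsilon$ is not an integer. Since $\nu_0n_0$ is an integer there only on a set of zero area, $\varphi\to\lfloor\nu_0n_0\rfloor$ in measure on that disk.

*(iv) Reciprocity.* Consider the charge $\sigma_\rho=(2\rho^2-3r^2)/\sqrt{\rho^2-r^2}$ on the disk of radius $\rho$. It is neutral. By step (i) with $s=0$, the charge $\sqrt{\rho^2-r^2}$ has potential $\pi^2(2\rho^2-r^2)/4$ on that disk, so $U\sigma_\rho=\pi^2(2\rho^2-3r^2)/4$ there. The symmetry of $U$ yields the exact identity

$$
\int r^2\delta n=-\frac{4}{3\pi^2}\int\sigma_\rho\,U\delta n=\frac{4\epsilon}{3\pi^2}\int\sigma_\rho\,\varphi . \tag{20}
$$

As $\epsilon\to0$, $\sigma_\rho\to\sigma_1$ in $L^1$, while $\varphi$ is bounded and converges in measure on the unit disk. The last integral therefore tends to $\int\sigma_1\lfloor\nu_0n_0\rfloor$.

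Write the integer part as the sum of the indicator functions of the sets $\{\nu_0n_0\ge j\}$, $j\ge1$. The integral of $\sigma_1$ over $r^2<u$ is $2\pi u\sqrt{1-u}$, so the limit is $2\pi S$. Using Eqs. (5) and (6),

$$
\langle r^2\rangle_\epsilon-\langle r^2\rangle_0=\frac{8a_B}{\pi R}\,\frac{S+o(1)}{\nu_0(1+2b/5)}=\frac{2\hbar\omega_c\,[S+o(1)]}{m\omega_0^2R^2(1+8s/5)} . \tag{21}
$$

Insertion into Eq. (17) gives Eq. (15). The same argument applies if $\nu_0$ converges to a positive value as $\epsilon\to0$. Since $S$ is continuous, this proves the stated uniformity.

Equations (17) and (21) also prove, for large dots, the equivalence suggested in Ref. [4]. The mean frequency depends on the state only through the mean square radius. The field-dependent part of that radius is a sum over the stripes, each entering with a weight fixed by its position.

We turn to the shape of the oscillations. By Eq. (21), the leading term of $\bar\omega_-/\omega_{\rm cl}-1$ is a positive, field-independent multiple of

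$$
\Lambda(\nu_0)=S(\nu_0)/\nu_0 .
$$

With $t=\sqrt{1-u}$, the profile is $p(t)=(1+b)t-bt^3$, and a stripe has weight $t-t^3=(p-t)/b$. The cubic $p$ has its maximum $p_*=2(1+b)\tau/3$ at $\tau=\sqrt{(1+b)/3b}$. This maximum lies inside the dot exactly when $b>1/2$, that is, $s>3/8$.

The positive roots of $p(t)=\xi$ are $t_1=2\tau\sin\vartheta$ and $t_2=2\tau\sin(\pi/3-\vartheta)$, where $\vartheta=\frac13\arcsin(\xi/p_*)$. Hence

$$
S=\sum_{j\ge1}W(j/\nu_0),\qquad
bW(\xi)=\begin{cases}\xi-t_1,&\xi\le1,\\ t_2-t_1,&1<\xi<p_*\text{ and }b>1/2,\\ 0,&\text{otherwise.}\end{cases} \tag{22}
$$

For $s\to0$ we have $W\to\xi-\xi^3$ on $[0,1]$, and the sum is elementary:

$$
\Lambda\to\frac14\Big[1-\Big(1-\frac{k(k+1)}{\nu_0^2}\Big)^2\Big],\qquad k=\lfloor\nu_0\rfloor . \tag{23}
$$

This function has maxima at $\nu_0=\sqrt{k(k+1)}$, $k\ge1$, close to half filling. It has cusps of relative depth $1/k^2$ at the integers. The phase is opposite to that reported in Refs. [4,7], and it depends on the anharmonicity:

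*For $0<s<3/8$, every integer $\nu_0\ge2$ is a strict local minimum of $\Lambda$. For $9/8\le s\le15/8$, the integers $\nu_0=1$ and $2$ are strict local maxima.*

To show this, put $Y=(\xi W)'$, so that

$$
\Lambda'(\nu_0)=-\nu_0^{-2}\sum_jY(j/\nu_0). \tag{24}
$$

We let $Y(1)$ denote the limit from below. Since $p'(1)=1-2b$, Eq. (22) shows that $Y$ jumps by $2/(1-2b)$ as $\xi$ increases through one. The stripe at the center thus changes $\Lambda'$ by $2/[k^2(1-2b)]$ as $\nu_0$ increases through an integer $k$. This cusp reverses at $s=3/8$.

Iterating $t=(\xi+bt^3)/(1+b)$ shows that the power series of $t_1(\xi)$ has nonnegative coefficients. It converges for $|\xi|<p_*$, and $p_*>1$ for $b\ne1/2$. Hence $bY=2\xi-(\xi t_1)'$ is strictly concave on $[0,1]$, with $Y(0)=0$ and $Y'(0)=2/(1+b)$.

For $b<1/2$ we have $\int_0^1Y=W(1)=0$ and $Y(1)<0$. The trapezoidal rule underestimates the integral of a concave function, so $\sum_{j\le k}Y(j/k)\le Y(1)/2<0$. The slope to the right of $k$ is therefore positive. The midpoint rule overestimates the integral, so with $\lambda=1/2k\le1/4$,

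$$
\frac1k\sum_{j<k}Y(j/k)\ge(1-\lambda)W(1-\lambda)-\lambda W(\lambda)\ge\tfrac34\lambda(1-\lambda)-\lambda^2>0 .
$$

Here we used $W=t_1(1+t_1)(1-t_1)$ and $2\xi/3\le t_1\le\xi$. The slope to the left of $k$ is negative, which proves the first statement.

The second range is $1\le b\le5/4$. There $p_*<3/2$, so only $j\le k$ contribute near $\nu_0=k=1,2$. The root $t=t_1(1)$ solves $bt(1+t)=1$, which gives $t<0.62$ and $p'(t)>0.8$. Thus $bY(1)=2-t-1/p'(t)>0$. By concavity, $0<Y(\xi)<2\xi/(1+b)$ on $(0,1]$, and

$$
0<\sum_{j\le k}Y(j/k)<\frac{k+1}{1+b}\le\frac{2}{2b-1}.
$$

The slope is negative to the right of $k$ and, by the size of the jump, positive to the left. This proves the second statement.

By Eq. (15), any finite set of strict inequalities between values of $\Lambda$ holds for the exact ratio $\bar\omega_-/\omega_{\rm cl}$, once $R/a_B$ and then $N$ are large enough. The oscillations are thus a property of the many-electron spectrum itself.

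For the dot of Ref. [4], Eq. (5) gives $R\approx81$ nm and $s\approx1.3$, inside the range where integer filling gives maxima. This comparison is only qualitative, since a dot with $N=60$ and $a_B/R\approx0.12$ is not in the asymptotic regime.

The mean frequency of the upper band oscillates with the same phase and the same absolute amplitude as that of the lower band. Its relative modulation is smaller by the factor $\omega_-/\omega_+$. If the main upper line moves by less than Eq. (15) requires, the difference must come from the positions and weights of the other lines in the band.

Finally we consider a wire, periodic in $x$, with the confinement (1) as a function of $y$. The total canonical momentum along the wire is conserved and drops out of all transitions at nonzero frequency. The argument of Eqs. (11) and (12), applied to $\sum_iy_i$, then gives the mean square frequency of the absorbed power exactly:

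$$
\Omega^2=\omega_c^2+\omega_0^2\big(1+6a\langle y^2\rangle/l_0^2\big).
$$

We evaluate $\langle y^2\rangle$ with the functional (6) per unit length, where $U$ now has the kernel $-2\ln|y-y'|$. For the wire this is an approximation, since Ref. [9] treats only dots.

The electrostatic profile has the form (4), with $u=y^2/R^2$, half-width $R$ and $b=2s/(1+s)$. The linear density is $\kappa m\omega_0^2R^2(1+3s/2)/4e^2$. In reduced units, $\Phi_0'$ for $y>1$ is a positive multiple of $(1+s+2sy^2)\sqrt{y^2-1}$.

Steps (ii) and (iii) carry over with the $(y,z)$ plane in place of three-dimensional space. The field of a neutral charge decays as the inverse square of the distance, so the boundary term again vanishes. The Fourier transform of the kernel is again $2\pi/|q|$.

In step (iv) we use $\sigma_\rho=(\rho^2-2y^2)/\sqrt{\rho^2-y^2}$, whose potential for $|y|<\rho$ is $\pi(\rho^2-2y^2)$. The integral of $\sigma_1$ over $y^2<u$ is $2\sqrt{u(1-u)}$. We obtain

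$$
\Omega^2=\Omega_{\rm cl}^2+\frac{24\,a\,\omega_0\omega_c}{\pi(1+3s/2)}\Big[\sum_{\rm stripes}\pm\sqrt{u(1-u)}+o(1)\Big], \tag{25}
$$

where $\Omega_{\rm cl}$ is evaluated with $n_0$ and each symmetric pair of stripes is counted once. For $s<1/3$ the profile decreases from the center. Each new Landau level then produces a square-root rise of the frequency, where the dot has a linear one.

## IV. Summary

We have bounded the difference between the exact mean frequencies of the two FIR bands of a quantum dot and the known sum-rule frequencies, for any electron number and temperature. For large dots this leads to the closed formula (15), in which each incompressible stripe contributes according to its position. The formula holds at any strength of the quartic term and shows that the stripe and radius explanations are equivalent. It gives equal absolute oscillations in the two bands, and it predicts that their phase can be reversed by changing the anharmonicity.

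The electron number is taken to infinity before $a_B/R$ is taken to zero. The formula therefore describes dense dots, in which exchange and fractional stripes are negligible. The positions of separate lines within a band, including the Bernstein modes, are not determined. For wires the stripe formula rests on the Thomas-Fermi density.
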